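\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[The linking form and Ito's theorem]{A linking form proof of Ito's theorem on Dehn surgery on non-null-homologous knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito used the Casson--Walker invariant to show that, in certain rational homology spheres, an integral surgery on a non-null-homologous knot always changes the oriented manifold. We prove this theorem, under a weaker hypothesis, by computing one linking number. The same computation yields his application to the cosmetic crossing conjecture.
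\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed oriented 3-manifold $M$. We write $\mu_K$ for its meridian, $M_K(s)$ for the result of Dehn surgery along a slope $s$, and $\Delta(s,\mu_K)$ for the distance between the two slopes. The symbol $\cong$ stands for an orientation-preserving homeomorphism, and homology has integer coefficients.

The knot $K$ is \emph{determined by its complement} if $M\setminus K'\cong M\setminus K$ implies $(M,K')\cong(M,K)$. This is the case if $M_K(s)\not\cong M$ for all $s\neq\mu_K$. The following conjecture \cite[Problem 1.81(D)]{ki} is a theorem of Gordon and Luecke \cite{gl} when $M=S^3$.

\begin{conjecture}[Oriented knot complement conjecture]
A knot whose exterior is irreducible and is not a solid torus is determined by its complement.
\end{conjecture}

Gainullin \cite{ga} settled the conjecture for null-homologous knots in L-spaces, and for lens spaces $L(p,q)$ with $p$ square-free. Ichihara and Saito \cite{is} gave a homological argument for $L(4,q)$. The main theorem of Ito's paper \cite{ito} allows the square factors $4$, $9$ and $36$.

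\begin{theorem}\cite[Theorem 1.6]{ito}
\label{theorem:Ito}
Suppose that $p=d^2p'$, where $d\in\{1,2,3,6\}$ and $p'$ is square-free and coprime to $d$. Let $M$ be the result of $\frac pq$-surgery on a knot in $S^3$, with $p,q>0$. If a knot $K\subset M$ is not null-homologous and $\Delta(s,\mu_K)=1$, then $M_K(s)\not\cong M$.
\end{theorem}

Ito first extracts, from the rational surgery formula for the LMO invariant \cite{bl}, a formula for the Casson--Walker invariant of surgery on a 2-component link. He then studies the resulting congruences, which involve Conway coefficients and Dedekind sums.

A second proof is contained in recent work of Lee. If a distance one surgery on $K$ preserves $|H_1(M)|$ in the setting above, then $[K]$ has zero self-linking in $\Q/\Z$. So Theorem \ref{theorem:Ito} follows from the next, much more general result.

\begin{theorem}\cite[Theorem 1.5(a)]{lee}
\label{theorem:Lee}
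If the homology class of a knot $K$ in a rational homology sphere $M$ is non-zero and has zero self-linking, then $M_K(s)\not\cong M$ for every $s\neq\mu_K$.
\end{theorem}

Lee's proof rests on Heegaard Floer theory. It sums the Ozsv\'ath--Szab\'o inequality for correction terms over a suitable family of spin$^c$ structures on a definite cobordism.

The purpose of this note is to show that Theorem \ref{theorem:Ito} needs neither the Casson--Walker invariant nor Floer homology. We prove the following directly from the definition of the linking form.

\begin{theorem}
\label{theorem:main}
Let $M$ be the result of $\frac pq$-surgery on a knot in $S^3$, where $p>0$ and $p/\gcd(p,24)$ is square-free. If a knot $K\subset M$ is not null-homologous and $\Delta(s,\mu_K)$ is coprime to $p$, then $M_K(s)\not\cong M$.
\end{theorem}

This contains Theorem \ref{theorem:Ito}. Indeed, there $d$ divides $\gcd(p,24)$, so $p/\gcd(p,24)$ divides the square-free number $dp'$.

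The idea is that a surgery preserving $|H_1(M)|$ multiplies the self-linking of a generator of $H_1(M)$ by the numerator $m$ of the surgery coefficient. If the surgery gives back $M$, then $m$ must be the square of a unit modulo $p$, and every such square is $1$ modulo $\gcd(p,24)$.

Our surgery description and the comparison of the orders of $H_1$ are those of \cite[Section 3]{ito} and \cite{is}, which build on \cite{ga}. The idea of also using that $H_1$ is cyclic is taken from \cite{is}. Quadratic residue obstructions to surgery are classical, see for instance \cite{fs,lmv}, and \cite{lee} uses the linking form for a pair of fillings at distance three. What we add is the observation that such an obstruction, read modulo $\gcd(p,24)$, gives all of Theorem \ref{theorem:Ito} with no division into cases.

The proof occupies Sections \ref{section:formula} and \ref{section:constraint}. Since the computation is valid at every distance, it also leads to applications like those in \cite[Theorems 1.7 and 1.9]{ito}. We derive them in Section \ref{section:applications}.

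\begin{corollary}
\label{cor:complement}
Let $K$ be a non-null-homologous hyperbolic knot in the result $M$ of $\frac pq$-surgery on a knot in $S^3$, $p>0$. Then $K$ is determined by its complement in each of the following cases.
\begin{enumerate}
\item[(i)] $M$ is reducible or a lens space, and $p/\gcd(p,24)$ is square-free.
\item[(ii)] $\pi_1(M)$ is finite, and $p$ is square-free.
\item[(iii)] $M$ is not hyperbolic, and $p$ is square-free and coprime to $70$.
\end{enumerate}
\end{corollary}

The cosmetic crossing conjecture \cite[Problem 1.58]{ki} predicts that a crossing change preserves an oriented knot type only if the crossing is nugatory.

\begin{corollary}\cite[Theorem 1.9]{ito}
\label{cor:cosmetic}
Suppose that the double branched cover $\Sigma(J)$ of a knot $J\subset S^3$ is an L-space and is a surgery on a knot in $S^3$. If $\det(J)=9p'$ with $p'$ square-free and $3\nmid p'$, then the cosmetic crossing conjecture holds for $J$.
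\end{corollary}

These corollaries are included for their short proofs. Lee \cite{lee} has established the knot complement conjecture whenever $\pi_1(M)$ is finite, and the cosmetic crossing conjecture whenever $\Sigma(J)$ is an L-space.

\section{Surgery formula of the self-linking number}
\label{section:formula}

We recall the linking form of an oriented rational homology sphere $N$. Given disjoint 1-cycles $a$ and $b$, take a 2-chain $C$ with $\partial C=ta$ for some integer $t\neq0$, and put
\[ \lk_N([a],[b])=\frac{C\cdot b}{t}\in\Q/\Z. \]
This is a bilinear form on $H_1(N)$, and orientation-preserving homeomorphisms preserve it.

Let $M$ be the $\frac pq$-surgery on a knot $K_y\subset S^3$, where $p>0$ and $\gcd(p,q)=1$, and let $V_y\subset M$ be the attached solid torus. A knot $K\subset M$ can be isotoped off $V_y$, and it then becomes a knot $K_x\subset S^3$. Orient the link $K_x\cup K_y$, and let $\ell$ be its linking number and $E$ its exterior. The meridians $x$ of $K_x$ and $y$ of $K_y$ form a basis of $H_1(E)$. The preferred longitudes of $K_x$ and $K_y$ represent $\ell y$ and $\ell x$, respectively.

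A slope $s$ of $K$ is a slope $\frac mn$ of $K_x$, with $\gcd(m,n)=1$ and $|n|=\Delta(s,\mu_K)$. We allow either sign for $n$. Then
\[ M_K(s)=E\cup V_x\cup V_y, \]
where the solid tori $V_x$ and $V_y$ have meridian disks $D_x$ and $D_y$ with
\begin{equation}
\label{eqn:relations}
[\partial D_x]=mx+n\ell y,\qquad [\partial D_y]=q\ell x+py \qquad\text{in } H_1(E).
\end{equation}
The group $H_1(M_K(s))$ is the quotient of $H_1(E)$ by these two classes. It is finite exactly when the determinant
\[ \delta=mp-nq\ell^2 \]
is non-zero, and then its order is $|\delta|$.

The choice $(m,n)=(1,0)$ gives $M$ itself. Thus $H_1(M)$ is cyclic of order $p$ with generator $y$, and $[K]=\ell y$. In particular, $K$ is null-homologous if and only if $p\mid\ell$.

\begin{proposition}
\label{proposition:lk}
There is a sign $\eta=\pm1$, independent of $(m,n)$, such that
\[ \lk_{M_K(s)}(y,y)=\frac{\eta mq}{\delta} \]
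whenever $\delta\neq0$. In particular, $\lk_M(y,y)=\eta q/p$.
\end{proposition}

\begin{proof}
Draw the curve $y$ on $\partial V_y$, and let $y'$ be a copy of it pushed into the interior of $V_y$. Since $\partial D_y$ has slope $\frac pq$ and $y$ has slope $\frac10$, we have $D_y\cdot y'=\eta q$ for a sign $\eta$. This number is computed inside $V_y$, so it does not depend on $(m,n)$.

By \eqref{eqn:relations}, $m[\partial D_y]-q\ell[\partial D_x]=\delta y$ in $H_1(E)$. Hence there is a 2-chain $F$ in $E$ such that
\[ C=mD_y-q\ell D_x+F \]
has boundary $\delta y$. The curve $y'$ misses $D_x$ and $F$, so $C\cdot y'=\eta mq$.
\end{proof}

\section{Constraint from the linking form}
\label{section:constraint}

We keep the notation of Section \ref{section:formula} and put $g=\gcd(p,24)$.

\begin{proposition}
\label{proposition:key}
If $M_K(s)\cong M$, then $gp$ divides $nq\ell^2$.
\end{proposition}

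\begin{proof}
The orders of the first homology groups agree, so $\delta=\pm p$. Replacing $(m,n)$ by $(-m,-n)$ if necessary, we may assume that $\delta=p$, that is,
\begin{equation}
\label{eqn:order}
(m-1)p=nq\ell^2.
\end{equation}
It therefore suffices to show that $m\equiv1\pmod g$.

First, $m$ is coprime to $p$. A common prime factor $r$ would divide neither $n$ nor $q$, so it would divide $\ell$ by \eqref{eqn:order}. Then both classes in \eqref{eqn:relations} would vanish modulo $r$, and the cyclic group $H_1(M_K(s))$ would surject onto $(\Z/r\Z)^2$, which is impossible.

Second, the homeomorphism $M_K(s)\to M$ sends the class $y$ to $ky$ for some integer $k$. By Proposition \ref{proposition:lk},
\[ \frac{\eta mq}{p}=\lk_{M_K(s)}(y,y)=\lk_M(ky,ky)=\frac{\eta k^2q}{p}\quad\text{in }\Q/\Z. \]
Hence $m\equiv k^2\pmod p$, and $k$ is coprime to $p$ because $m$ is. An odd square is $1$ modulo $8$, and a square coprime to $3$ is $1$ modulo $3$. Therefore $m\equiv k^2\equiv1\pmod g$.
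\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $M_K(s)\cong M$, and write $p=gh$ with $h$ square-free. Since $nq$ is coprime to $p$, Proposition \ref{proposition:key} gives $g^2h\mid\ell^2$. Thus $g\mid\ell$ and $h\mid(\ell/g)^2$. As $h$ is square-free, it divides $\ell/g$. So $p\mid\ell$ and $K$ is null-homologous, a contradiction.
\end{proof}

\begin{remark}
The proof shows more: there is no isomorphism $H_1(M_K(s))\to H_1(M)$ preserving the linking forms. For this stronger conclusion some condition on $p$ is necessary. If $(p,q,\ell,m,n)=(25,3,5,4,1)$, then $\delta=25$ and $\lk_{M_K(s)}(y,y)=12\eta/25=\lk_M(2y,2y)$, so the two linking forms are isomorphic. Thus our method does not reach Theorem \ref{theorem:Lee}.
\end{remark}

\section{Applications}
\label{section:applications}

It remains to combine Section \ref{section:constraint} with known results on Dehn surgery.

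\begin{proof}[Proof of Corollary \ref{cor:complement}]
Suppose that $M_K(s)\cong M$ with $s\neq\mu_K$, so that $n\neq0$. The distance between two filling slopes of a one-cusped hyperbolic 3-manifold is
\begin{itemize}
\item at most $1$ if both fillings are reducible \cite{gl2}, or both have cyclic fundamental group \cite{cgls};
\item at most $3$ if both fillings have finite fundamental group \cite{bz};
\item at most $8$ if neither filling is hyperbolic \cite{lame}.
\end{itemize}
In case (i) we get $|n|=1$, contrary to Theorem \ref{theorem:main}.

In cases (ii) and (iii), $p$ is square-free and does not divide $\ell$, so some prime factor $r$ of $p$ does not divide $q\ell$. By Proposition \ref{proposition:key} we have $r\mid n$, and even $r^2\mid n$ if $r\in\{2,3\}$. Hence $|n|\geq4$, which rules out (ii). In case (iii) we have $r=3$ or $r\geq11$, so $|n|\geq9$, again a contradiction.
\end{proof}

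\begin{proof}[Proof of Corollary \ref{cor:cosmetic}]
Consider a crossing change that preserves $J$, and let $K$ be the lift of its crossing arc to $M=\Sigma(J)$. By the Montesinos trick \cite[Lemma 2.1]{lm}, $M_K(s)\cong M$ for a slope $s$ with $\Delta(s,\mu_K)=2$. The order $p=9p'$ of $H_1(M)$ is odd, being a knot determinant, and $p/\gcd(p,24)=3p'$ is square-free. So $K$ is null-homologous by Theorem \ref{theorem:main}.

Lidman and Moore \cite[Remark 3.4]{lm} proved that, when $\Sigma(J)$ is an L-space, a crossing change that preserves $J$ and whose arc has a null-homologous lift is nugatory. This completes the proof.
\end{proof}

\end{document}
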